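\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\V{\bigvee}
\newcommand\spp{\varsigma}
\newcommand\eps{\varepsilon}
\newcommand\dn{{\downarrow}}
\newcommand\op[1]{\langle #1\rangle}
\newcommand\opens{\mathcal O}
\newcommand\T{\mathfrak T}
\newcommand\C{\mathcal C}
\newcommand\cov{\vartriangleleft}
\newcommand\dom{\operatorname{dom}}
\newcommand\val{\operatorname{val}}
\newcommand\Idl{\operatorname{Idl}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\id{\mathrm{id}}

\begin{document}

\title{\'Etale groupoids for all normal modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
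\maketitle

\begin{abstract}
Marcelino and Resende proved, for the systems K, T, K4, S4, and S5, that a bimodal frame can be recovered from the pointed stably supported quantale which it generates. We extend this to every system of quantale inequalities, and we show that for Horn systems, which include those five, the whole generated quantale embeds into the quantale of a localic \'etale groupoid. We deduce that every normal modal logic, Kripke complete or not, is the logic of a single \'etale groupoid with an open set of arrows. The proofs are constructive, and they settle the completeness question that Marcelino and Resende left open. Classically, every normal modal logic is obtained from a principal amenable Hausdorff groupoid whose unit space is compact, metrizable, and at most one-dimensional, whereas locally connected unit spaces do not suffice. We also determine which inequalities between two words admit groupoid embeddings over all serial frames.
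\end{abstract}

\section{Introduction}

The accessibility relation of a Kripke structure is a set of arrows of the pair groupoid $W\times W$. Marcelino and Resende \cite{MR} observed that modal formulas can be interpreted just as well using an open set of arrows of any \'etale groupoid $G$. More generally one can use an element $\alpha$ of any \emph{stably supported quantale}, or \emph{ssq}, of which the quantale $\opens(G)$ of opens of $G$ is the main example \cite{Res}. An ssq $Q$ has an operation $\spp$ that abstracts the domain of a relation, and its image $\spp Q$ is a frame. An \emph{interpretation map} $v$ sends formulas to complemented elements of $\spp Q$, respects the Boolean connectives, and satisfies
\[v(\lozenge\varphi)=\spp(\alpha\,v(\varphi))\;.\]
By the \emph{logic of} $(Q,\alpha)$ we shall mean the set of formulas that are sent to the unit $e$ by \emph{every} interpretation map.

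\paragraph{Algebraic completeness.}
The operators $\lozenge x=\spp(\alpha x)$ and $\blacklozenge x=\spp(\alpha^*x)$ make $\spp Q$ a \emph{bimodal frame}. Conversely, a bimodal frame $L$ generates a pointed ssq $\T_\Sigma(L)$ subject to any system $\Sigma$ of conditions on $\alpha$. The main theorem of \cite{MR} says that
\begin{equation}\label{unit}
L\longrightarrow\spp\T_\Sigma(L)
\end{equation}
is an isomorphism if $\Sigma$ is K, T, K4, S4, or S5, and $L$ satisfies the corresponding axioms. A Sahlqvist-style correspondence theory extending these cases was later announced by Palmigiano, Mart\'\i, and Resende \cite{PMR}. We shall see that (\ref{unit}) is an isomorphism exactly when $L$ satisfies $\Sigma$, for arbitrary $\Sigma$ (\P\ref{thm:systems}).

In order to pass from such a theorem to completeness for the language without $\blacklozenge$ one has to show that $\blacklozenge$ can be adjoined conservatively. Whether this holds in an arbitrary topos for K, T, K4, and S4 is left open at the end of \cite{MR}. We prove that it does (\P\ref{cor:open}).

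\paragraph{Geometric completeness.}
The motivating examples of \cite{MR} are groupoids, but the quantales $\T_\Sigma(L)$ are defined by generators and relations, and no groupoid is obtained there from a general bimodal frame. The closest geometric result that we know is due to van der Schaaf \cite{vdS1}, who shows that every bimodal frame (a \emph{conic frame} in his terminology) comes from a localic relation with open projections; a one-sided version appears in \cite{vdS2}. These projections need not be local homeomorphisms.

Our main theorem (\P\ref{thm:main}) attaches to every bimodal frame $L$ a localic \'etale groupoid $G_L$ with an embedding
\[\T_\Sigma(L)\longrightarrow\opens(G_L)\]
for each \emph{Horn system} $\Sigma$ satisfied by $L$, in particular for the five systems above. The embedding preserves all the quantale operations and arbitrary meets, and it is bijective on complemented supports.

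The last property has a strong logical consequence. There are normal modal logics that are not determined by any class of Kripke structures \cite{Fine,Th}, or even by any class of completely additive modal algebras \cite{HL}. The usual remedy is to equip a Kripke structure with a family of admissible sets \cite{BRV}. The semantics of \cite{MR} turns out to need no amendment: \emph{every normal modal logic is the logic of a pointed \'etale groupoid} (\P\ref{thm:logics}). Even the groupoids of operator algebra theory suffice, since every modal algebra is the algebra of clopen sets of a compact Hausdorff space, with $\lozenge$ given by direct image under a partial local homeomorphism (\P\P\ref{thm:compact}--\ref{cor:compact}).

\paragraph{Overview.}
After the preliminaries in \S\ref{sec:prel}, arbitrary systems are treated in \S\ref{sec:systems}. The groupoids $G_L$ are constructed in \S\ref{sec:groupoids}, and \S\ref{sec:logics} contains the completeness theorems. In \S\ref{sec:limits} we show how far the results can be taken. We classify the inequalities between two words for which groupoid embeddings exist over all serial frames, and we give a logic that is incomplete for locally connected unit spaces, hence for the \'etale groupoids of foliations. The proofs up to and including \P\ref{thm:logics} are valid in any topos with a natural numbers object. After that we use classical logic and the axiom of choice.

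\section{Preliminaries}\label{sec:prel}

General references are \cite{Joh} for frames, \cite{Res} for quantales, and \cite{BRV} for modal logic.

\paragraph{Stably supported quantales.}
An \emph{ssq} is a unital involutive quantale $Q$ with a join preserving map $\spp:Q\to Q$ such that
\[\spp a\le e\;,\qquad \spp a\le aa^*\;,\qquad a\le(\spp a)a\;,\qquad \spp(ab)=\spp(a\,\spp b)\;.\]
We use the following facts from \cite{Res,MR}. The set $\spp Q=\dn e$ is a frame, and for $x,y\in\spp Q$ we have $xy=x\wedge y$, $x^*=x=\spp x$, and $\spp(xa)=x\,\spp a$. Homomorphisms of unital involutive quantales between ssqs preserve $\spp$, and ssqs can be presented by generators and relations. An element $s$ is a \emph{partial unit} if $ss^*\vee s^*s\le e$. The quantales $\opens(G)$ of localic \'etale groupoids are exactly those ssqs that are frames and whose top is a join of partial units.

Two join preserving endomaps $f,g$ of a frame $L$ are \emph{conjugate} if
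\[fx\wedge y\le f(x\wedge gy)\qquad\textrm{and}\qquad gx\wedge y\le g(x\wedge fy)\]
for all $x,y\in L$. A \emph{bimodal frame} is a frame with a conjugate pair $(\lozenge,\blacklozenge)$. For each element $a$ of an ssq $Q$ the maps $\spp(a\,-)$ and $\spp(a^*-)$ are conjugate on $\spp Q$ \cite[\S5]{MR}.

\paragraph{Coverages.}
Let $P$ be a meet-semilattice with a top. A \emph{coverage} on $P$ is a set of \emph{covers} $s\cov U$, where $U\subset\dn s$, such that whenever $s\cov U$ and $s'\le s$ there is a cover $s'\cov U'$ with $U'\subset\dn U$. A down-set $J$ is \emph{closed} if $s\cov U\subset J$ implies $s\in J$. We write $\Fr(P)$ for the lattice of closed down-sets, and $[s]$ for the least one containing $s$. A monotone map $f$ from $P$ to a sup-lattice \emph{respects covers} if $s\cov U$ implies $f(s)\le\V f(U)$. The following is the coverage theorem \cite{Joh,AV}.

\begin{lemma}\label{lem:cov}
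$\Fr(P)$ is a frame, and $[-]$ preserves finite meets, respects covers, and has join-dense image. If $f:P\to K$ respects covers then $[s]\mapsto f(s)$ defines a sup-lattice homomorphism $\Fr(P)\to K$.
\end{lemma}

\begin{proof}
The condition on covers ensures that, in the frame of all down-sets, $A\to J$ is closed whenever $J$ is. So closure is a nucleus, which gives the first sentence. The sets $\{s\mid f(s)\le k\}$ are closed, and they define a right adjoint to $J\mapsto\V f(J)$, which sends $[s]$ to $f(s)$.
\end{proof}

Notice that if $f$ is defined only on $\dn d$, and respects the covers there, then $s\mapsto f(s\wedge d)$ respects all the covers.

\paragraph{Partial actions.}
A \emph{partial action} of a group $F$, with unit $\eps$, on a frame $N$ consists of maps $\theta_g:N\to N$ that preserve joins and binary meets and satisfy
\[\theta_\eps=\id\;,\qquad\theta_g\theta_h(u)=D_g\wedge\theta_{gh}(u)\;,\qquad\textrm{where }D_g=\theta_g(1)\;.\]
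Write the elements of the frame $\prod_g\dn D_g$ as $\V_g u_g\delta_g$, and extend the following operations by joins:
\[(u\delta_g)(v\delta_h)=(u\wedge\theta_gv)\delta_{gh}\;,\qquad(u\delta_g)^*=(\theta_{g^{-1}}u)\delta_{g^{-1}}\;,\qquad\spp(u\delta_g)=u\delta_\eps\;.\]
This is an ssq in which each $u\delta_g$ is a partial unit. It is the quantale $\opens(G)$ of the usual \'etale groupoid of the partial action (cf.\ \cite{Ab}), and we identify $\spp\opens(G)$ with $N$.

\section{Quantales of bimodal frames}\label{sec:systems}

\paragraph{Conjugate pairs.}
For a frame $L$ let $\C(L)$ be the set of all the conjugate pairs on $L$, and for $x\in L$ put $m_x=(x\wedge-,\,x\wedge-)$. This is a frame version of the conjugate operators of \cite{JT} and of the endomorphism quantales of \cite{MP}.

\begin{lemma}\label{lem:C}
$\C(L)$ is an ssq under pointwise joins and the operations
\[(f,g)(f',g')=(ff',g'g)\;,\qquad(f,g)^*=(g,f)\;,\qquad\spp(f,g)=m_{f1}\;.\]
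The map $x\mapsto m_x$ is an isomorphism $L\cong\spp\C(L)$, and $\spp((f,g)m_x)=m_{fx}$.
\end{lemma}

\begin{proof}
Joins of conjugate pairs are conjugate by distributivity. Products are conjugate because
\[ff'x\wedge y\le f(f'x\wedge gy)\le ff'(x\wedge g'gy)\;,\]
and symmetrically. So we have an involutive quantale with unit $m_1$. Let $a=(f,g)$. Then $\spp a\le aa^*$ because $f1\wedge y\le fgy$, and $a\le(\spp a)a$ because $fx\le f1$ and $gx\le g(x\wedge f1)$. The remaining assertions are immediate from the formulas.
\end{proof}

\paragraph{Systems.}
A \emph{term} $\tau$ is an element of the free ssq on one generator $\alpha$. It has a value $\tau(a)$ at each element $a$ of each ssq.

\begin{definition}
A \emph{system} $\Sigma$ is a set of inequalities between terms. It is a \emph{Horn system} if all of them have the form $\tau\le\alpha$. A bimodal frame $L$ \emph{satisfies} $\Sigma$ if the inequalities hold at the element $(\lozenge,\blacklozenge)$ of $\C(L)$. We write $(\T_\Sigma(L),\alpha)$ for the universal pointed ssq that satisfies $\Sigma$ and is equipped with a homomorphism of bimodal frames $\eta:L\to\spp\T_\Sigma(L)$. If $\Sigma$ is empty we write $\T_{\rm K}(L)$.
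\end{definition}

The systems K, T, K4, S4, and S5 are Horn systems, made from the inequalities $e\le\alpha$, $\alpha\alpha\le\alpha$, and $\alpha^*\le\alpha$. For them these definitions agree with those of \cite{MR}.

A \emph{monomial} is a product $\eta(x_0)\alpha_1\eta(x_1)\cdots\alpha_n\eta(x_n)$ with $\alpha_i\in\{\alpha,\alpha^*\}$. By induction its support lies in $\eta(L)$. Hence the joins of monomials form a sub-ssq that contains the generators, and so every element of $\T_\Sigma(L)$ is a join of monomials.

\begin{theorem}\label{thm:systems}
Let $\Sigma$ be any system. Then $\eta:L\to\spp\T_\Sigma(L)$ is an isomorphism if and only if $L$ satisfies $\Sigma$.
\end{theorem}

\begin{proof}
By the preceding remarks $\eta$ is surjective. If $L$ satisfies $\Sigma$ then \P\ref{lem:C} gives a homomorphism $\T_\Sigma(L)\to\C(L)$ with $\eta(x)\mapsto m_x$, so $\eta$ is injective. Conversely, if $\eta$ is an isomorphism then $a\mapsto(\spp(a\,-),\spp(a^*-))$ is a homomorphism $\T_\Sigma(L)\to\C(L)$. It sends $\alpha$ to $(\lozenge,\blacklozenge)$, which therefore satisfies $\Sigma$.
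\end{proof}

From now on we omit $\eta$ when it is an isomorphism.

\section{Construction of the groupoids}\label{sec:groupoids}

Fix a bimodal frame $L$. A unit of $G_L$ should be thought of as a rooted tree, with vertices labelled by points of $L$, in which every possibility is witnessed by a neighbour. An arrow moves the root. This combines the unravelling of Kripke structures \cite{BRV} with the trees of Munn \cite{Munn}. The use of partial labellings in order to obtain connectedness is suggested by the enumeration spaces of Joyal and Moerdijk \cite{JM}.

\paragraph{Labelled trees.}
Let $F$ be the free group on $\gamma_0,\gamma_1,\ldots$, regarded as a set of reduced words. The \emph{letters} $\gamma_n$ are \emph{positive} and the letters $\gamma_n^{-1}$ are \emph{negative}. We put $\op\ell=\lozenge$ and $\alpha_\ell=\alpha$ if $\ell$ is positive, and $\op\ell=\blacklozenge$ and $\alpha_\ell=\alpha^*$ if $\ell$ is negative. The elements $h\ell$ are the \emph{neighbours} of $h$, and those longer than $h$ are its \emph{children}.

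\begin{definition}
A \emph{labelled tree} is a map $t:\dom t\to L$ whose domain is a finite prefix-closed subset of $F$ containing $\eps$. We put $s\le t$ if $\dom s\supset\dom t$ and $s(h)\le t(h)$ for all $h\in\dom t$.
\end{definition}

The labelled trees form a meet-semilattice. Membership in $\dom t$ is decidable, which justifies the case distinctions below. Let $(g:x)$ be the tree whose vertices are the prefixes of $g$, with label $x$ at $g$ and $1$ elsewhere, and let $t_{h:=x}$ be $t$ with its label at $h$ replaced by $x$. We impose the following covers, where $h\in\dom t$:
\begin{description}
\item[(C1)] $t\cov\{t_{h:=x}\mid x\in X\}$ if $t(h)=\V X$;
\item[(C2)] $t\cov\{t\wedge(h:\op\ell t(h\ell))\}$ if $h\ell\in\dom t$;
\item[(C3)] $t\cov\{t\wedge(h\ell:x)\mid\ell\textrm{ positive}\}$ if $t(h)\le\lozenge x$, and likewise with negative letters if $t(h)\le\blacklozenge x$.
\end{description}
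If $s\le t$ then each cover of $t$ is refined by a cover of $s$ of the same kind, so this is a coverage. Let $N$ be its frame. We abbreviate $[(g:x)]$ to $[g:x]$. By (C1), the formula $p^*x=[\eps:x]$ defines a frame homomorphism $p^*:L\to N$.

The domains of labelled trees are the finite subtrees of the Cayley graph of $F$ that contain $\eps$. So the translation $(g\cdot t)(gh)=t(h)$ is an order isomorphism from $\dn(g^{-1}:1)$ to $\dn(g:1)$, and it carries covers to covers. By \P\ref{lem:cov} the formula
\[\theta_g[t]=[\,g\cdot(t\wedge(g^{-1}:1))\,]\]
defines a map $N\to N$ that preserves joins and binary meets, with $D_g=[g:1]$. Both $\theta_g\theta_h[t]$ and $D_g\wedge\theta_{gh}[t]$ are represented by the tree spanned by $\eps$, $g$, and $gh\dom t$, with the translated labels of $t$ and the label $1$ elsewhere. Hence $\theta$ is a partial action.

\begin{definition}
$G_L$ is the \'etale groupoid of this partial action, and
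\[\beta=\V_{\ell\textrm{ positive}}D_\ell\delta_\ell\ \in\ \opens(G_L)\;.\]
\end{definition}

By (C2) and (C3) we have
\[\spp(\beta\,p^*x)=\V_{\ell\textrm{ positive}}[\ell:x]=p^*\lozenge x\;,\]
and similarly $\spp(\beta^*p^*x)=p^*\blacklozenge x$. So there is a homomorphism
\[\phi:\T_{\rm K}(L)\to\opens(G_L)\]
that extends $p^*$ and sends $\alpha$ to $\beta$. On a monomial it is given by
\begin{equation}\label{phim}
\phi(x_0\alpha_1x_1\cdots\alpha_nx_n)=\V_{\ell_1,\ldots,\ell_n}\Big[\bigwedge_{i=0}^n(g_i:x_i)\Big]\delta_{g_n}\;,\qquad g_i=\ell_1\cdots\ell_i\;,
\end{equation}
where $\ell_i$ ranges over the positive or the negative letters according to whether $\alpha_i$ is $\alpha$ or $\alpha^*$.

\paragraph{Evaluation of trees.}
We shall construct a left inverse of $\phi$. Let $(Q,\alpha)$ be any pointed ssq whose bimodal frame is $L$. Let $t$ be a labelled tree, and let $g=\ell_1\cdots\ell_n\in\dom t$ be a reduced word with prefixes $g_0,\ldots,g_n$. By recursion from the leaves define
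\[t^g(h)=t(h)\wedge\bigwedge\op\ell\, t^g(h\ell)\;,\]
where the meet is over the children $h\ell\in\dom t$ of $h$ that are not prefixes of $g$. Then put
\[\val(t,g)=t^g(g_0)\,\alpha_{\ell_1}\,t^g(g_1)\cdots\alpha_{\ell_n}\,t^g(g_n)\in Q\;.\]

\begin{lemma}\label{lem:val}
The map $\val(-,g)$ is monotone on $\dn(g:1)$ and respects covers.
\end{lemma}

\begin{proof}
Monotonicity is clear. Each label occurs exactly once in the expression for $\val(t,g)$, and all the operations involved preserve joins in each variable. This deals with (C1).

In (C2) the label $t(h)$ is replaced by $t(h)\wedge\op\ell t(k)$, where $k=h\ell$. There are three cases. If $k$ is a child of $h$ and not a prefix of $g$ then $t^g(h)\le\op\ell t(k)$ already. If $h$ is a child of $k$ and not a prefix of $g$ then $t^g(k)$ is unchanged, since by conjugacy
\[t(k)\wedge\op{\ell^{-1}}t^g(h)\le\op{\ell^{-1}}\big(t^g(h)\wedge\op\ell t(k)\big)\;.\]
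Otherwise $h$ and $k$ are both prefixes of $g$. Then $\val(t,g)$ contains the factor $t^g(h)\alpha_\ell y$ or its involute, where $y=t^g(k)\le t(k)$. This factor is unchanged because $\alpha_\ell y=(\op\ell y)\alpha_\ell y$.

In (C3) take a letter $\ell$ of the required sign such that $h\ell\notin\dom t$. Then $h\ell$ is a new leaf, which contributes $\op\ell x\ge t(h)$ to the meet defining $t^g(h)$. So $\val(t\wedge(h\ell:x),g)=\val(t,g)$.
\end{proof}

\begin{lemma}\label{lem:step}
If $g,g\ell\in\dom t$ then $\val(t,g\ell)\le\val(t,g)\,\alpha_\ell\,t(g\ell)$.
\end{lemma}

\begin{proof}
Let $k=h\ell$ be a child of $h$ in $\dom t$. We check the claim for both directions of this edge. By the definition of $\val$ there are $c\in Q$, $z\le t(h)$, and $y\le t(k)$ such that
\[\val(t,h)=cz\,\spp(\alpha_\ell y)\;,\qquad\val(t,k)=cz\,\alpha_\ell y\;.\]
The axioms $a\le(\spp a)a$ and $\spp a\le aa^*$ give, respectively,
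\begin{align*}
\val(t,k)&\le cz\,\spp(\alpha_\ell y)\,\alpha_\ell y\le\val(t,h)\,\alpha_\ell\,t(k)\;,\\
\val(t,h)&=cz\,\spp(\alpha_\ell y)\,z\le cz\,\alpha_\ell y\,\alpha_\ell^*z\le\val(t,k)\,\alpha_{\ell^{-1}}\,t(h)\;.\qedhere
\end{align*}
\end{proof}

\paragraph{The embedding.}
Now take $Q=\T_{\rm K}(L)$, as we may by \P\ref{thm:systems}. By \P\P\ref{lem:cov} and \ref{lem:val} there is a sup-lattice homomorphism
\[r:\opens(G_L)\to\T_{\rm K}(L)\;,\qquad r([t]\delta_g)=\val(t,g)\quad(g\in\dom t)\;.\]

\begin{lemma}\label{lem:adj}
$r\phi=\id$ and $\id\le\phi r$.
\end{lemma}

\begin{proof}
Let $m$ be a monomial and let $[t]\delta_{g_n}$ be one of the terms in (\ref{phim}). We have $\val(t,\eps)\le x_0$, so $n$ applications of \P\ref{lem:step} give $\val(t,g_n)\le m$. If the letters $\ell_i$ have distinct indices then $t$ is a path with labels $x_0,\ldots,x_n$, and $\val(t,g_n)=m$. Hence $r\phi(m)=m$, which proves the first claim.

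For the second let $g\in\dom t$. Applying (C2) from the leaves inwards we obtain $[t]=[t^g]$. So $[t]\delta_g$ lies below the term of $\phi(\val(t,g))$ that is indexed by the letters of $g$.
\end{proof}

As in \cite{MR}, the necessity operators $\square$ and $\blacksquare$ are the right adjoints of $\blacklozenge$ and $\lozenge$.

\begin{lemma}\label{lem:conn}
The map $p^*:L\to N$ preserves arbitrary meets, Heyting implication, $\square$, and $\blacksquare$. It restricts to a bijection between the complemented elements of $L$ and those of $N$.
\end{lemma}

\begin{proof}
Let $p_!:N\to L$ be the restriction of $r$, so that $p_![t]=t^\eps(\eps)$. By \P\ref{lem:adj} it is left adjoint and left inverse to $p^*$. The formula for $p_!$ shows that $p_!(u\wedge p^*x)=p_!u\wedge x$, so $p^*$ preserves implication. From $u\le p^*p_!u$ we get $p_!\lozenge u\le\lozenge p_!u$. Conversely, if $\ell$ is positive and $\ell^{-1}\notin\dom t$ then $\lozenge p_![t]=p_!\theta_\ell[t]\le p_!\lozenge[t]$. Thus $p_!$ commutes with $\lozenge$, and similarly with $\blacklozenge$. Passing to right adjoints we obtain the claim about $\blacksquare$ and $\square$.

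Now let $c,c'\in N$ be complementary, and let $[s]\le c$ and $[t]\le c'$. Choose $k$ greater than the indices of all the letters that occur in $\dom s\cup\dom t$. Call a labelled tree \emph{remote} if all the letters in its domain have index at least $k$. The map that sends $u$ to $p_![u]$ if $u$ is remote, and to $0$ otherwise, is monotone. It respects covers, because in the case (C3) of \P\ref{lem:val} we can choose $\ell$ with index at least $k$. Its extension to $N$ sends $c\vee c'=1$ to $1$, whence
\[1=\V\{p_![u]\mid u\textrm{ is remote, and }[u]\le c\textrm{ or }[u]\le c'\}\;.\]
A remote tree $u$ shares only the root with $s$ and with $t$. So if $[u]\le c$ then $p_![u]\wedge p_![t]=p_![u\wedge t]=0$, and if $[u]\le c'$ then likewise $p_![u]\wedge p_![s]=0$. It follows that $p_![s]\wedge p_![t]=0$.

Taking joins over $s$ and $t$ we get $p_!c\wedge p_!c'=0$, and so $p_!c$ and $p_!c'$ are complementary. Finally, $p^*p_!c$ lies above $c$ and is disjoint from $c'$, so it equals $c$.
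\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be a bimodal frame and $\Sigma$ a Horn system satisfied by $L$. There is an injective homomorphism of unital involutive quantales
\[\T_\Sigma(L)\to\opens(G_L)\]
that preserves arbitrary meets. On supports it is the map $p^*$, and so it is bijective on complemented supports. In particular, $\T_\Sigma(L)$ is a frame.
\end{theorem}

\begin{proof}
Let $\pi:\T_{\rm K}(L)\to\T_\Sigma(L)$ be the quotient map, which is the identity on $L$ by \P\ref{thm:systems}. Let $a$ be the largest element such that $\pi(a)=\alpha$. Then $\alpha\le a$, and $a$ induces the given modalities on $L$. If $\tau\le\alpha$ belongs to $\Sigma$ then $\pi(\tau(a))=\tau(\alpha)\le\alpha$, and so $\tau(a)\le a$. Hence there is a homomorphism $\kappa:\T_\Sigma(L)\to\T_{\rm K}(L)$ that fixes $L$ and sends $\alpha$ to $a$. On monomials we see that $\pi\kappa=\id$ and $\id\le\kappa\pi$. By \P\ref{lem:adj}, $\pi r$ is therefore left inverse and left adjoint to $\phi\kappa$, which is the required embedding.
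\end{proof}

\section{Completeness}\label{sec:logics}

\paragraph{Adjoining a conjugate.}
A single modality acquires a conjugate if each world is allowed to remember how it was reached.

\begin{proposition}\label{prop:hist}
Let $L$ be a frame with a join preserving endomap $\lozenge$. There is a bimodal frame $M$ and an injective frame homomorphism $\iota:L\to M$ that preserves $\lozenge$ and is bijective on complemented elements.
\end{proposition}

\begin{proof}
Let $P$ be the set of lists $(x_0,\ldots,x_n)$ in $L$ with $n\ge0$, where we think of $x_k$ as holding $k$ steps ago. Meets are componentwise, the shorter list being padded with $1$'s. We impose the covers (C1) in each component, together with
\begin{equation}\label{hist}
(\ldots,x_k,x_{k+1},\ldots)\cov\{(\ldots,x_k,x_{k+1}\wedge\lozenge x_k,\ldots)\}\;.
\end{equation}
This is a coverage. On $M=\Fr(P)$ define
\begin{align*}
\lozenge[x_0]&=[\lozenge x_0]\;,\\
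\lozenge[x_0,x_1,\ldots,x_n]&=[\lozenge x_0\wedge x_1,x_2,\ldots,x_n]\quad(n\ge1)\;,\\
\blacklozenge[x_0,\ldots,x_n]&=[1,x_0,\ldots,x_n]\;.
\end{align*}
The right hand sides are monotone on $P$ and preserve joins in each component. They also respect (\ref{hist}). For $\lozenge$ and $k=0$ the value does not change, for $\lozenge$ and $k=1$ we use (\ref{hist}) and $\lozenge(\lozenge x_0\wedge x_1)\le\lozenge x_1$, and the other cases are instances of (\ref{hist}). So both operators are well defined by \P\ref{lem:cov}.

For $s=[x_0,x_1,\ldots]$ and $t=[y_0,y_1,\ldots]$ we have
\begin{align*}
\lozenge s\wedge t&=[\lozenge x_0\wedge x_1\wedge y_0,\ x_2\wedge y_1,\ldots]=\lozenge(s\wedge\blacklozenge t)\;,\\
s\wedge\blacklozenge t&=[x_0,\ \lozenge x_0\wedge x_1\wedge y_0,\ x_2\wedge y_1,\ldots]\le\blacklozenge(\lozenge s\wedge t)\;,
\end{align*}
where the second line uses (\ref{hist}). Hence $M$ is a bimodal frame, and $\iota x=[x]$ is a frame homomorphism that preserves $\lozenge$.

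By \P\ref{lem:cov} there is a frame homomorphism $\rho:M\to L$ that sends $[x]$ to $x$ and all the longer lists to $0$. We have $\rho\iota=\id$ and $\iota\rho\le\id$. If $c$ and $c'$ are complementary in $M$ then so are $\iota\rho c\le c$ and $\iota\rho c'\le c'$, and therefore $c=\iota\rho c$.
\end{proof}

A \emph{modal lattice} $D$ is a bounded distributive lattice with an operator $\lozenge$ that preserves finite joins. It is a T-modal lattice if $x\le\lozenge x$, a K4-modal lattice if $\lozenge\lozenge x\le\lozenge x$, and an S4-modal lattice if both conditions hold; for K there is no condition. Its \emph{envelope} $D'$ is obtained by freely adjoining a conjugate $\blacklozenge$ subject to the same conditions. The following answers the question at the end of \cite{MR}.

\begin{corollary}\label{cor:open}
Let $S$ be {\rm K}, {\rm T}, {\rm K4}, or {\rm S4}. For every $S$-modal lattice $D$ the map $D\to D'$ is injective. In particular the Lindenbaum algebra $B_S$ embeds into the Lindenbaum quantale $\T_S(\Idl(B'_S))$.
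\end{corollary}

\begin{proof}
Apply \P\ref{prop:hist} to the frame of ideals $\Idl(D)$, and let $a=(\lozenge,\blacklozenge)\in\C(M)$. According to $S$, equip $M$ with the conjugate pair $a$, $e\vee a$, $\V_{n\ge1}a^n$, or $\V_{n\ge0}a^n$. Both of the new operators satisfy the conditions for $S$, and the first agrees with $\lozenge$ on $D$. So the embedding $D\to M$ factors through $D'$. The last claim follows from \P\ref{thm:systems}.
\end{proof}

\paragraph{Normal modal logics.}
A \emph{modal algebra} is a Boolean modal lattice.

\begin{theorem}\label{thm:logics}
Every modal algebra $B$ is isomorphic to the algebra of all the complemented supports of $\opens(G)$, with $\lozenge=\spp(\beta\,-)$, for some localic \'etale groupoid $G$ and some $\beta\in\opens(G)$. Hence every normal modal logic is the logic of such a pair $(\opens(G),\beta)$.
\end{theorem}

\begin{proof}
The complemented elements of $\Idl(B)$ are the principal ideals. Obtain $M$ from $\Idl(B)$ by \P\ref{prop:hist}, and let $G=G_M$. By \P\ref{lem:conn} the composite $B\to\Idl(B)\to M\to\spp\opens(G)$ has the required properties. The interpretation maps on $(\opens(G),\beta)$ are then exactly the valuations in $B$, and a normal modal logic is the set of formulas valid in its Lindenbaum algebra.
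\end{proof}

\paragraph{Compact unit spaces.}
From now on we reason classically, and we look for groupoids with better topological properties. Identify a modal algebra $B$ with the algebra of clopen sets of its Stone space $X$. There is a closed relation $R$ on $X$ such that $\lozenge b=\{x\mid R[x]\cap b\neq\emptyset\}$ for all $b\in B$ \cite{JT,BRV}.

\begin{lemma}\label{lem:sel}
There are a compact Hausdorff space $C$, a continuous surjection $q:C\to X$, and continuous maps $f_b:q^{-1}(\lozenge b)\to q^{-1}(b)$, for $b\in B$, such that $q(u)\mathrel Rq(f_bu)$. If $B$ is countable we can take $q=\id_X$.
\end{lemma}

\begin{proof}
Let $C$ consist of the families $(u_w)$ in $X$, indexed by the finite words $w$ over $B$, such that $u_w\in\lozenge b$ implies $u_{wb}\in R[u_w]\cap b$. This is a closed subset of a power of $X$. Put $q(u)=u_\eps$ and $(f_bu)_w=u_{bw}$. Choosing the $u_w$ recursively we see that $q$ is surjective.

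If $B$ is countable, embed $X$ into $2^{\mathbb N}$ and let $f_b(x)$ be the lexicographically least point of $R[x]\cap b$. Its first $n$ digits depend only on which of the clopen sets $\lozenge(b\cap c)$ contain $x$, where $c$ ranges over the cylinders of length $n$. So $f_b$ is continuous.
\end{proof}

\begin{theorem}\label{thm:compact}
For every modal algebra $B$ there are a compact Hausdorff space $Y$ and a local homeomorphism $\sigma$ from an open subset of $Y$ to $Y$, without periodic points, such that $B$ is isomorphic to the algebra of all the clopen sets of $Y$ with
\[\lozenge U=\sigma(U\cap\dom\sigma)\;.\]
If $B$ is countable then $Y$ can be taken metrizable and of dimension at most one.
\end{theorem}

\begin{proof}
We shall take $Y$ to be the path space of a topological graph, in the sense of Yeend \cite{Ye}.

\emph{The graph.} Let $\mathbb T$ be the unit circle, and fix $\omega\in\mathbb T$ of infinite order. Let $V$ be the quotient of
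\[\{(u_1,u_{-1},z)\in C\times C\times\mathbb T\mid q(u_1)=q(u_{-1})\}\]
obtained by forgetting the coordinate $u_j$ when $z=j$, for $j=\pm1$. The equivalence relation is closed, so $V$ is compact Hausdorff. The coordinates $z$ and $x=q(u_1)=q(u_{-1})$ are continuous on $V$, and $u_j$ is continuous where $z\neq j$. Each fibre of $x$ is a union of circles indexed by the pairs $(u_1,u_{-1})$. Two of these circles meet whenever their indices agree in one coordinate, so the fibres are connected.

Let $E$ be the disjoint union of the open sets
\[E_{b,j}=\{v\in V\mid x(v)\in\lozenge b,\ z(v)\neq j\}\qquad(b\in B,\ j=\pm1)\;.\]
Define $d,c:E\to V$ on $E_{b,j}$ by $d(v)=v$ and $c(v)=(f_bu_j,f_bu_j,\omega z)$.

\emph{The space.} A \emph{path} is either a point of $V$ or a nonempty finite or infinite sequence $e_1e_2\ldots$ in $E$ with $d(e_i)=c(e_{i+1})$. For $n\ge1$ let $E^n$ be the locally compact space of paths of length $n$, and $E^n\cup\{\infty\}$ its one-point compactification. Given a path $y$, let $y_0=c(e_1)$, or $y_0=y$ if $y\in V$. Let $y_n=e_1\ldots e_n$, or $y_n=\infty$ if $y$ is shorter than that. This identifies the set $Y$ of paths with the subset of
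\[V\times\prod_{n\ge1}(E^n\cup\{\infty\})\]
on which $y_n$ is the truncation of $y_{n+1}$ whenever $y_{n+1}\neq\infty$. This subset is closed, so $Y$ is compact Hausdorff.

On the open set where $y_1\neq\infty$ let $\sigma$ delete the first edge, with $\sigma(e_1)=d(e_1)$. For compact $K\subset E_{b,j}$ it restricts to a bijection of compact sets
\[\{y\mid y_1\in K\}\to\{y\mid y_0\in d(K)\}\;.\]
Deleting the first edge is a continuous proper map on the paths of length $n+1$ that begin in $K$. So this bijection is continuous, hence a homeomorphism. Letting $K$ range over compact neighbourhoods we see that $\sigma$ is a local homeomorphism. It has no periodic points, since $z(y_0)=\omega\,z((\sigma y)_0)$.

\emph{The clopen sets.} We claim that the continuous surjection $p:Y\to X$ given by $p(y)=x(y_0)$ has connected fibres. Let $y=e_1e_2\ldots$, with $e_i\in E_{b_i,j_i}$. The vertex $y_0$ and every edge except the last one, if there is one, have representatives of the form $(u,u,z)$. Fix these, and any representative of the last edge. For $\zeta\in\mathbb T$ multiply all their circle coordinates by $\zeta$, and cut the sequence before the first $i$ such that $\zeta z(e_i)=j_i$. The result is a path $y^\zeta$ in the same fibre as $y$. It depends continuously on $\zeta$, because the $i$-th edge leaves every compact subset of $E$ as $\zeta z(e_i)$ tends to $j_i$. Now $y^1=y$, and $y^\zeta\in V$ for $\zeta=j_1/z(e_1)$. Since the fibres in $V$ are connected, the claim follows.

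A clopen subset of $Y$ is therefore a union of fibres. As $p$ is closed, the clopen sets are exactly the sets $p^{-1}(b)$ with $b\in B$. A path $y$ is the image under $\sigma$ of a point of $p^{-1}(b)$ if and only if some edge $e_1$ has $d(e_1)=y_0$ and $x(c(e_1))\in b$. This implies $p(y)\in\lozenge b$, by \P\ref{lem:sel}. Conversely, if $p(y)\in\lozenge b$ then there is such an edge in $E_{b,j}$ for $j\neq z(y_0)$. Hence $p^{-1}$ is an isomorphism of modal algebras.

\emph{The countable case.} Here $V=X\times\mathbb T$ and $Y$ is metrizable. A path of length $n$ is determined by $d(e_n)$ and the summands that contain its edges, so $E^n$ is a countable disjoint union of open subsets of $V$. The projection of $Y$ onto its first $n+1$ coordinates is thus a countable union of compact sets of dimension at most one, and $Y$ is the inverse limit of these projections. The countable closed sum theorem and the inverse limit theorem \cite{En} give $\dim Y\le1$.
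\end{proof}

\begin{corollary}\label{cor:compact}
Every normal modal logic in a countable language is the logic of a pair $(\opens(G),\alpha)$, where $G$ is a principal, amenable, second countable, locally compact Hausdorff \'etale groupoid whose unit space is compact and of dimension at most one.
\end{corollary}

\begin{proof}
Apply \P\ref{thm:compact} to the Lindenbaum algebra, and let
\[G=\{(y,m-n,y')\mid\sigma^my=\sigma^ny'\}\]
be the Deaconu--Renault groupoid. For any partial local homeomorphism of a second countable locally compact Hausdorff space this groupoid is second countable, locally compact, Hausdorff, \'etale, and amenable \cite[\S2, Prop.~2.4]{Ren}. It is principal because $\sigma$ has no periodic points. The open set $\alpha=\{(\sigma y,-1,y)\mid y\in\dom\sigma\}$ satisfies $\spp(\alpha U)=\sigma(U\cap\dom\sigma)$.
\end{proof}

\section{Limits of the representations}\label{sec:limits}

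\paragraph{The unit space.}
We begin with two simple obstructions.

\begin{remark}
In \P\ref{thm:main} one cannot ask for an isomorphism on all the supports. Let $L$ be the chain $0<m<1$, with $\lozenge=\blacklozenge$ sending $m$ and $1$ to $1$. If $L$ were the bimodal frame of some $(\opens(G),\alpha)$ then $\spp(sm)=e$ for some partial unit $s\le\alpha$. But then $x\mapsto(sm)^*x(sm)$ would embed $L$ into $\dn m$.
\end{remark}

\begin{remark}
In \P\ref{thm:compact} the dimension cannot be lowered to zero. For open sets $U$ and $W$ we have $W\cap\lozenge U=\emptyset$ if and only if $\blacklozenge W\cap U=\emptyset$. If the clopen sets form a basis then any join which exists in their algebra is the closure of the union, and it follows that $\lozenge$ preserves it. This fails in the algebra of finite and cofinite subsets of $\mathbb N$ in which $\lozenge$ sends the finite sets to $\emptyset$ and the others to $\mathbb N$.
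\end{remark}

\paragraph{Inequalities between words.}
Unlike \P\ref{thm:systems}, the embedding theorem needs a restriction on $\Sigma$. Call a bimodal frame \emph{serial} if $\lozenge1=\blacklozenge1=1$. Given words $u$ and $v$ in $\alpha$ and $\alpha^*$, say that $v$ \emph{reduces} to $u$ if $u$ results from $v$ by zero or more deletions of factors $\alpha\alpha^*$ or $\alpha^*\alpha$.

\begin{lemma}\label{lem:free}
The group $H=\mathrm{SL}_2(\mathbb R)$ has an infinite closed discrete subset $S$ that freely generates a free group and is such that $S^iS^j$ is dense in $H$ for all $i,j\in\{1,-1\}$.
\end{lemma}

\begin{proof}
Enumerate the triples $(O,i,j)$, with $O$ in a countable basis of nonempty open sets. Every element of $H$ is a product of two elements of arbitrarily large norm. So for the $k$-th triple we can choose nonempty open sets $O_{2k}$ and $O_{2k+1}$ of matrices of norm greater than $k$ with $O_{2k}^iO_{2k+1}^j\subset O$. Since $H$ is connected and has free subgroups of every finite rank, a nontrivial group relation in $n$ variables holds only on a closed nowhere dense analytic subset of $H^n$. By Baire's theorem some point of $\prod_kO_k$ satisfies no such relation. Let $S$ be the set of its coordinates.
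\end{proof}

\begin{theorem}\label{thm:words}
Let $u$ and $v$ be words, and $\Sigma=\{u\le v\}$. The following are equivalent:
\begin{enumerate}
\item for every serial bimodal frame $L$ that satisfies $\Sigma$, the quantale $\T_\Sigma(L)$ embeds into the quantale of a localic \'etale groupoid;
\item $v$ has length at most one, or $v$ reduces to $u$.
\end{enumerate}
In particular, the first condition fails for density, $\alpha\le\alpha\alpha$, and for confluence, $\alpha^*\alpha\le\alpha\alpha^*$.
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$. By seriality every word $w$ has $\spp w=e$, and so $e\le ww^*$. If $v$ reduces to $u$ it follows that $\T_\Sigma(L)=\T_{\rm K}(L)$. If $v$ has length one then $\Sigma$ is equivalent to a Horn system. In both cases \P\ref{thm:main} applies.

There remains $u\le e$ with $u$ nonempty, and by symmetry we may assume that $u=\alpha w$. Then $u=\spp u=e$, and $e\le\alpha\alpha^*\le\alpha ww^*\alpha^*=e$. Deleting factors $\alpha\alpha^*$ from $u$ we arrive at an equation $(\alpha^*)^i\alpha^j=e$.

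Suppose that $i+j>0$. Then this word or its involute begins with $\alpha^*$, and the same argument gives $\alpha^*\alpha=e$. So $\Sigma$ amounts to $\alpha\alpha^*=\alpha^*\alpha=\alpha^k=e$, where $k=|i-j|$, and $\lozenge$ generates an action of $\mathbb Z/k\mathbb Z$ on $L$. Let $G$ be the groupoid of this action. Since $\alpha x\alpha^*\le e$ we have $\alpha x\alpha^*=\lozenge x$, and so every monomial has the form $x\alpha^n$ with $n\in\mathbb Z$. The canonical homomorphism $\T_\Sigma(L)\to\opens(G)$ thus has the left inverse $x\delta_n\mapsto x\alpha^n$.

Suppose that $i=j=0$, so that $\Sigma$ amounts to $\alpha\alpha^*=e$. Call a labelled tree \emph{bad} if it has a vertex $h$ with two neighbours $h\ell$ for negative letters $\ell$. Repeat the construction of \S\ref{sec:groupoids} with the additional covers $t\cov\emptyset$ for bad $t$. Then $\beta\beta^*=e$, so $\phi$ is defined on $\T_\Sigma(L)$. Compute $\val$ in $\T_\Sigma(L)$, but give bad trees the value $0$. The new leaf in the proof of \P\ref{lem:val} can turn a good tree into a bad one only if $t(h)\le\blacklozenge x$ and $h$ already has a neighbour $k=h\ell$ with $\ell$ negative. In that case $\lozenge t(h)\le\lozenge\blacklozenge x=x$, so the case (C2) shows that $\val(t\wedge(k:x),g)=\val(t,g)$. Hence $r$ is well defined. As $\alpha x\alpha^*\in L$, every monomial equals one in which no $\alpha$ is followed by an $\alpha^*$. For such a monomial the path used in \P\ref{lem:adj} is not bad, and so again $r\phi=\id$.

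$(1)\Rightarrow(2)$. Suppose that $v$ has length at least two and does not reduce to $u$. Take $H$ and $S$ from \P\ref{lem:free}, and let $L$ be the topology of $H$, with $\lozenge U=US^{-1}$ and $\blacklozenge U=US$. This is a serial bimodal frame. Any composite of two or more modalities sends every nonempty open set to $H$, so $L$ satisfies $\Sigma$. Consider a homomorphism from $\T_\Sigma(L)$ to an ssq $Q$ which is a frame, and denote the images of $\alpha$ and of open sets by the same symbols. We shall show that $Q$ is trivial.

Since $H$ is locally compact, the topology of $H^n$ is the $n$-th tensor power of $L$ \cite[II.2.13]{Joh}. So if $U\times V$ is the union of open rectangles $U_i\times V_i$ then $UaV=\V_iU_iaV_i$ for all $a\in Q$, and similarly for $UaWbV$ and open boxes.

Say that $a\in Q$ is \emph{carried by} $g\in H$ if $UaV=0$ whenever $Ug\cap V=\emptyset$. Then $e$ is carried by the identity, and $a^*$ is carried by $g^{-1}$ if $a$ is carried by $g$. If moreover $b$ is carried by $h$ then $ab$ is carried by $gh$. Indeed, if $Ugh\cap V=\emptyset$ then $U\times H\times V$ is a union of boxes $U'\times W\times V'$ with $U'g\cap W=\emptyset$ or $Wh\cap V'=\emptyset$. Finally, if $g\neq h$ then $a\wedge b=0$, because $H\times H$ is a union of rectangles that miss the graph of one of the two translations.

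For $s\in S$ put
\[a_s=\V\{U\alpha V\mid U^{-1}V\cap S\subset\{s\}\}\;.\]
As $S$ is closed and discrete, $\alpha=\V_sa_s$. From $\spp(U\alpha V)=U\cap VS^{-1}$ and $\spp(V\alpha^*U)=V\cap US$ we see that $a_s$ is carried by $s$ and that $\spp a_s=\spp(a_s^*)=e$.

Replace the letters of $u$ by elements $a_s$ or $a_s^*$, as appropriate, using distinct elements $s$. The product $a\le u(\alpha)$ has support $e$, and it is carried by a reduced word $g$ in $S$ with the same pattern of signs as $u$. On the other hand, $v(\alpha)$ is a join of elements carried by words with the same pattern as $v$. None of these words equals $g$ in $H$, because $S$ is free and $v$ does not reduce to $u$. By distributivity $a=a\wedge v(\alpha)=0$, and so $e=0$.
\end{proof}

\paragraph{Locally connected unit spaces.}
Besides operator algebras, the other source of examples proposed in \cite{MR} is foliations, whose \'etale groupoids have manifolds as unit spaces. Their incompleteness does not follow at once from Kripke incompleteness, since $\lozenge$ need not preserve clopen sets, and thus there may be very few interpretation maps.

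\begin{theorem}
There is a normal modal logic that is not an intersection of logics of pointed ssqs $(Q,\alpha)$ with $\spp Q$ locally connected.
\end{theorem}

\begin{proof}
Consider the Kripke structure $W=\{r\}\cup\{a_n,b_n\mid n\in\mathbb N\}$ with the arrows
\[a_{n+1}\to a_n\;,\quad b_{n+1}\to b_n\;,\quad b_0\to a_0\;,\quad b_0\to a_1\;,\quad r\to a_n\;,\quad r\to b_n\;.\]
Put $N_k=\{a_n\mid n\ge k\}$ and $P_k=\{b_n\mid n\ge k\}$. Let $B$ be the algebra of finite and cofinite subsets of $W$, and $A$ the Boolean algebra generated by $B$ and $P_0$. For $Z\in A$ the set $\lozenge Z$ differs from $Z$ by a finite set, so both are modal algebras. Let $\Lambda$ be the logic of $B$.

Identifying points with singletons, we have
\[a_0=\neg\lozenge1\;,\qquad r=\lozenge a_0\wedge\lozenge^31\;,\qquad b_0=\lozenge a_0\wedge\lozenge^21\wedge\neg r\;,\]
and also $a_{n+1}=\lozenge a_n\wedge\neg r\wedge\neg b_0$ and $b_{n+1}=\lozenge b_n\wedge\neg r$. So every element of $B$ is defined by a formula without variables. For a variable $p$ let
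\[\chi=r\wedge\square(a_0\to\neg p)\wedge\square(b_0\to p)\wedge\square\big(a_0\vee b_0\vee(p\leftrightarrow\lozenge p)\big)\;.\]
Its value in $W$ is $\{r\}$ if $p$ is interpreted as $P_0$ or $P_0\cup\{r\}$, and it is empty otherwise. Hence $\neg\chi\in\Lambda$, whereas $\neg r\notin\Lambda$.

Suppose that $\spp Q$ is locally connected and that the logic of $(Q,\alpha)$ contains $\Lambda$. Let $v$ be an interpretation map. It suffices to prove that $v(r)=0$. On formulas without variables $v$ induces a homomorphism $h$ from $B$ to the complemented supports, which preserves $\lozenge$. Let $J$ be the prime ideal of those $Z\in A$ for which $Z\setminus P_0$ is finite. By local connectedness any join of complemented supports is complemented. So we can extend $h$ to a Boolean homomorphism on $A$ by putting, for $Z\in J$,
\[h(Z)=\V_{w\in Z}h(w)\;,\qquad h(W\setminus Z)=\neg h(Z)\;.\]

We claim that this extension preserves $\lozenge$. On $J$ this holds because $\lozenge$ preserves joins. Every other element of $A$ is the union of an element of $J$ and some $N_k$ with $k\ge2$. Since $N_k\cup P_k\in B$ we have
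\[\lozenge h(N_k)\vee h(P_{k+1}\cup\{r\})=h(N_{k+1}\cup P_{k+1}\cup\{r\})\;.\]
Moreover $h(r)\le\lozenge h(a_k)\le\lozenge h(N_k)$. Also $\lozenge h(N_k)$ is disjoint from each $h(b_{n+1})$, because it lies below $h(\lozenge(W\setminus\{b_n\}))$. Therefore
\[\lozenge h(N_k)=h(N_{k+1}\cup\{r\})=h(\lozenge N_k)\;,\]
as claimed. Sending every variable to $h(P_0)$ we thus obtain an interpretation map under which $\chi$ has the value $h(r)=v(r)$. Since $\neg\chi\in\Lambda$, this value is $0$.
\end{proof}

We have not determined which logics are complete for \'etale Lie groupoids, nor have we extended the classification in \P\ref{thm:words} to several inequalities or to frames that are not serial.

\end{document}
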